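\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZZ}{\mathcal Z}\newcommand{\CCC}{\mathcal C}\newcommand{\SSS}{\mathcal S}
\newcommand{\Gal}{\operatorname{Gal}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\CH}{\operatorname{CH}}
\newtheorem*{theorem*}{Theorem}\newtheorem*{conj*}{Conjecture}
\newtheorem{theo}{Theorem}[section]\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}\newtheorem{remarks}[theo]{Remarks}
\newenvironment{preuve}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

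\begin{document}

\begin{center}\LARGE
Geometrically rational varieties and rationally connected threefolds
over $p$-adic Puiseux fields have a rational point
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We recall the class of fields introduced by Artin and Lang.

\begin{defi}
A field is $C_1$ if each form of degree $d$ in more than $d$ variables over it has a non trivial zero.
\end{defi}

The property of these hypersurfaces that should matter is rational connectedness (see \cite{CT} for a survey).

\begin{conj*}[Koll\'ar, Lang, Manin]
If $K$ is $C_1$ and $X$ is a smooth, proper, separably rationally connected $K$-variety, then $X(K)\neq\emptyset$.
\end{conj*}

The results closest to ours are the following.
\begin{itemize}
\item The conjecture holds over finite fields \cite{Esn} and over function fields of curves over an algebraically closed field \cite{GHS,dJS}.
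\item Guilbot \cite{Gui} treats hypersurfaces of split toric varieties, over any $C_1$ field with normic forms of all degrees.
\item Kartas \cite{Kar} treats algebraically maximal valued fields with divisible value group and finite residue field. Examples are the Hahn series field $\FF_q((t^\QQ))$ and the maximal totally ramified extensions of $\QQ_p$.
\end{itemize}

Let $K_0$ be a non-archimedean local field with uniformizer $\pi$ and residue characteristic $p$. There are two explicit ways to kill its Brauer group. One may adjoin the roots of unity of order prime to $p$, which gives Lang's $C_1$ field $K_0^{nr}$. Or one may adjoin a compatible system of roots of $\pi$, which gives the \emph{Puiseux field}
$$K_\infty=\bigcup_{n\geq1}K_0(\pi^{1/n}).$$
This article is about the second field. It has many immediate extensions, so it lies outside the scope of \cite{Kar}, where algebraic maximality is stressed as crucial. For instance $x^p-x=1/t$ has a root among Hahn series over $\FF_q$, and none among Puiseux series. Over $K_\infty$ it is therefore not enough to find points on the special fibres of all models.

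We prove the following, for $K_\infty$ and more generally for the fields of \S\ref{setting}. These include every perfectoid $C_1$ field with finite residue field.

\begin{theorem*}[\ref{main}]
Let $X$ be a geometrically integral variety over such a field $K$. Then $X(K)$ is Zariski dense in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ has characteristic $0$ and $X$ is rationally connected of dimension at most $3$;
\item[(ii)] $X_{\bar K}$ is stably rational, or has a unirational parametrization of degree prime to $p$;
\item[(iii)] $X_{\bar K}$ is birational to a smooth projective variety with a weak decomposition of the diagonal (Definition \ref{weak}), for example one that is rationally simply connected in characteristic $0$;
\item[(iv)] $X_{\bar K}$ is obtained, up to birational equivalence, from a variety as above by a sequence of quotients by finite groups and fibrations with geometrically rational generic fibre.
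\end{enumerate}
\end{theorem*}

Thus every geometrically rational variety, and every rationally connected threefold, over $\QQ_p$ has a point over $\QQ_p(\sqrt[n]{p})$ for some $n$. All the conditions are geometric: no parametrization or fibration has to be defined over $K$. Case (i) uses no classification, but it relies on results on one-cycles from the recent preprints \cite{TX,HW}.

We do not settle the conjecture over arbitrary $C_1$ fields, nor for all rationally connected varieties of dimension $\geq4$ over $K_\infty$. The latter problem is reduced here to a vanishing statement over $\bar K$.

The proof has three steps.

\subsubsection*{Acyclicity.}
To the function field of $X_{\bar K}$ we attach the direct limit of the groups $H^i_{\text{\'et}}(-,\FF_p)$ of the special fibres of all its models. In the cases above they vanish for $i>0$. The use of zero-cycles for this goes back to Bloch--Srinivas \cite{BS} and Esnault \cite{Esn}, but here $p$-torsion cannot be discarded.

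\subsubsection*{Fixed points.}
The limit is computed by a single model, a finite quotient of one of de Jong's towers of nodal curves. Such models were used in a similar way by Berkovich \cite{Ber}, and equivariant alterations were applied to totally ramified points by Wittenberg (see \cite[\S1.1]{Kar}). Wild inertia acts on the special fibre. By Smith theory its fixed locus is still acyclic, so it has a point over the residue field.

\subsubsection*{Lifting.}
A Galois-fixed point is lifted through the tower one curve at a time. In a Galois-stable open disc, a trace estimate of Tate type \cite{Tate} produces a coordinate defined over $K$.
\bigskip

Section 2 fixes the setting, and Section 3 contains two lemmas on inverse systems. Section 4 studies the cohomology of function fields. Section 5 proves that acyclic varieties have rational points. Section 6 gives criteria for acyclicity, and Section 7 deals with rationally connected varieties.

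\section{Preliminaries}

\subsection{General setting}\label{setting}

Let $K$ be a field with a non trivial henselian valuation of rank one, valuation ring $O$, and residue field $k$ of characteristic $p>0$. We assume:
\begin{enumerate}
\item[(H1)] $k$ is algebraic over $\FF_p$;
\item[(H2)] the group $|K^*|$ is divisible;
\item[(H3)] the map $x\mapsto x^p$ is surjective on $O/pO$.
\end{enumerate}
The Puiseux field satisfies (H3), since modulo $p$ each integer is a finite sum of terms $[a]\pi^r$, with $[a]$ a Teichm\"uller representative. If $k$ is finite and $K$ is $C_1$, then (H2) is automatic. Indeed, let $N$ be the norm form of the unramified extension of degree $\ell$. If $|a|$ is not an $\ell$-th power in $|K^*|$, then $N(x)-ay^\ell$ is anisotropic.

We write $\bar O$ for the valuation ring of $\bar K$, $\Gamma=\Gal(\bar K/K)$, and $P\subset\Gamma$ for the inertia group. By (H3), $K$ is perfect.

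\begin{lem}\label{galois}
\begin{enumerate}
\item[(a)] $P$ is a pro-$p$ group.
\item[(b)] Every surjection from a profinite group onto $\Gamma$ has a continuous homomorphic section.
\item[(c)] For every finite extension $L/K$ and every real $c>1$ there is $\lambda\in L$ of trace $1$ with $|\lambda|<c$.
\end{enumerate}
\end{lem}

\begin{preuve}
Tame inertia is trivial by (H2), which gives (a). The completion of $K$ is perfectoid with Galois group $\Gamma$. By tilting, $\Gamma$ is the Galois group of a field of characteristic $p$ \cite[Th.~3.7]{Sch}, so $\operatorname{cd}_p\Gamma\leq1$. For $\ell\neq p$, an $\ell$-Sylow subgroup embeds in $\ZZ_\ell$. Hence $\operatorname{cd}\Gamma\leq1$, which is equivalent to (b) \cite[I.5.9]{Ser}. Finally, finite extensions of a perfectoid field are almost \'etale \cite[\S6.6]{GR}, so integers of $L$ have traces of absolute value arbitrarily close to $1$. This gives (c).
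\end{preuve}

An action of $\Gamma$ on a scheme over $\bar O$ or $\bar k$ will always be semilinear and continuous. Continuous means that the scheme comes by base change from a finite level, and that some open subgroup acts through the coefficients.

\subsection{Cohomology modulo $p$}

Cohomology is \'etale, with coefficients in $\FF_p$ unless stated otherwise. We use freely proper base change, the constructibility of proper direct images, and invariance under universal homeomorphisms \cite{SGA4}.

Let $Y$ be proper over an algebraically closed field of characteristic $p$. Then $p$-torsion sheaves on $Y$ have no cohomology in degrees $>\dim Y$. The Artin--Schreier sequence embeds $H^i(Y)$ in $H^i(Y,\OO_Y)$. We call $Y$ \emph{acyclic} if $H^*(Y)=\FF_p$, concentrated in degree $0$. For example, $\PP^1$ is acyclic. For $Y$ proper over $\FF_q$, the trace formula modulo $p$ \cite[Fonctions $L$ mod $\ell^n$ et mod $p$]{Del} gives
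\begin{equation}\label{trace}
Y_{\bar\FF_q}\ \text{acyclic}\quad\Longrightarrow\quad \#Y(\FF_q)\equiv1\pmod p.
\end{equation}
For a cofiltered inverse system $Y_\bullet$ we put $H^*(Y_\bullet)=\varinjlim H^*(Y_\lambda)$, and define acyclicity in the same way.

\subsection{Models and alterations}\label{models}

Let $V$ be a valuation ring of any rank, with fraction field $E$ and residue characteristic $p$. A \emph{function field} $F/E$ is that of a geometrically integral $E$-variety. A \emph{model} of $F$ is an integral flat projective $V$-scheme $\XX$ with function field $F$. Its geometric special fibre is denoted by $\XX_s$. Models are finitely presented and form a cofiltered system. By Zariski's connectedness theorem, $\XX_s$ is connected.

Let $F\subset F'$ be function fields. The \emph{flat} morphisms $\ZZZ\to\XX$ between their models are cofinal among all such morphisms. To see this, pass to a model of $F$ on which the point of the Hilbert scheme defined by the generic fibre extends.

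A compatible family of points on the special fibres of all models of $F$ defines a valuation ring $W$ of $F$, the union of their local rings. Suppose that $F'/F$ is regular. Then:
\begin{equation}\label{cofinal}
\text{the schemes }\ZZZ\times_\XX\Spec W,\text{ for }\ZZZ\to\XX\text{ flat, are cofinal among the models of }F'\text{ over }W.
\end{equation}
Indeed, a model over $W$ is the closure of a point of $\PP^N(F')$, and it suffices to choose $\ZZZ$ so that this point extends to a morphism $\ZZZ\to\PP^N$.

Given a model $\XX\subset\PP^N$, view its points as linear forms. Let $\SSS_m$ be the image of $\XX^m$ in the projective space of forms of degree $m$, under multiplication. The map $\XX^m\to\SSS_m$ is finite, and its geometric fibres are the $\mathfrak S_m$-orbits. An effective zero-cycle of degree $m$ over a field $L\supset E$ gives an $L$-point of $\SSS_m$, its Chow form.

A \emph{nodal tower} over $V$ is a sequence $\XX_n\to\dots\to\XX_0=\Spec V$ of flat projective morphisms whose geometric fibres are nodal curves, and whose generic fibres are smooth and geometrically connected. The $\XX_j$ are normal models of their function fields.

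\begin{theo}[de Jong]\label{dJ}
Let $F$ be a function field over $K$, and $\XX$ a model of $F$ over $O$. There is a finite normal extension $F'/F$ with the following property. If $L$ is the algebraic closure of $K$ in $F'$, then $F'$ is the function field of a nodal tower over $O_L$ which dominates $\XX$ and on which $\Aut(F'/F)$ acts.

If $K$ is algebraically closed of characteristic $0$, then $F'$ can be chosen to contain any given finite extension of $F$.
\end{theo}

This is the equivariant theorem \cite[Th.~5.9]{dJ}, applied after descent to a finitely generated subring of $O$. See \cite[Lemma~9.2]{Ber} for the passage to valuation rings.

\section{First results}

In this section all schemes are projective over an algebraically closed field of characteristic $p$.

\subsection{Systems with acyclic fibres}

We need an analogue of the Vietoris--Begle theorem.

\begin{lem}\label{VB}
Let $f_\lambda:A_\lambda\to B_\lambda$ be a cofiltered system of morphisms. Suppose that for every compatible family of geometric points $b_\lambda$ of the $B_\lambda$, the system of fibres $f_\lambda^{-1}(b_\lambda)$ is acyclic. Then $H^*(B_\bullet)\to H^*(A_\bullet)$ is an isomorphism.
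\end{lem}

\begin{preuve}
Let $\mathcal G_\lambda$ be the kernel or the cokernel of $\FF_p\to f_{\lambda*}\FF_p$, or $R^jf_{\lambda*}\FF_p$ for some $j>0$. Fix $\lambda$. For $\mu\geq\lambda$, let $T_\mu\subset B_\mu$ be the constructible set of points where the map $\mathcal G_\lambda|_{B_\mu}\to\mathcal G_\mu$ is non zero.

The $T_\mu$ form an inverse system, and they are compact in the constructible topology. The stalks of $\mathcal G_\lambda$ are finite, so the hypothesis implies that $\varprojlim T_\mu$ is empty. Hence some $T_\mu$ is empty. It follows that $\varinjlim H^*(B_\lambda,\mathcal G_\lambda)=0$, and the Leray spectral sequences give the result.
\end{preuve}

\subsection{Smith theory and fixed points}

The next lemma is the classical argument of P.~A.~Smith \cite[Ch.~III]{Bre}.

\begin{lem}\label{smith}
Let a finite group $G$ act on a cofiltered system of morphisms $A_\lambda\to B_\lambda$, all dimensions being bounded. Suppose that $H^*(B_\bullet)\to H^*(A_\bullet)$ is an isomorphism. Then so is $H^*(B_\bullet/G)\to H^*(A_\bullet/G)$. If $G$ is a $p$-group, so is $H^*(B^G_\bullet)\to H^*(A^G_\bullet)$.
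\end{lem}

\begin{preuve}
Suppose first that $G=\langle g\rangle$ has order $p$. Put $\tau=g-1$ and $\nu=\tau^{p-1}$. For a $G$-scheme $Y$, consider on $Y/G$ the direct images $\mathcal A$ and $\mathcal B$ of the constant sheaves of $Y$ and $Y^G$. For $\{\rho,\rho'\}=\{\tau,\nu\}$ there are natural sequences
$$0\to\rho\mathcal A\to\mathcal A\to\rho'\mathcal A\oplus\mathcal B\to0,
\qquad 0\to\nu\mathcal A\to\FF_p\to\mathcal B\to0.$$
Their exactness is checked on stalks. Compare, for $B_\bullet$ and $A_\bullet$, the limits of the exact sequences
$$H^i(\rho\mathcal A)\to H^i(\mathcal A)\to H^i(\rho'\mathcal A)\oplus H^i(\mathcal B)\to H^{i+1}(\rho\mathcal A)\to H^{i+1}(\mathcal A).$$
All terms vanish for large $i$. Suppose the comparison maps are bijective in degree $i+1$. By the four lemma, the middle one is surjective for both choices of $\rho$. Then the first one is surjective, so the middle one is injective. By descending induction all of them are bijective. This proves the claim on fixed loci, and the second short exact sequence gives the claim on quotients.

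The case of a $p$-group follows by induction, using a central subgroup of order $p$. For general $G$ with $p$-Sylow subgroup $S$, averaging over $G/S$ makes $H^*(Y/G)$ a natural direct summand of $H^*(Y/S)$.
\end{preuve}

\begin{cor}\label{fixed}
If $\Gamma$ acts on an acyclic projective $\bar k$-scheme $Y$, it fixes a point of $Y(\bar k)$.
\end{cor}

\begin{preuve}
The group $P$ acts $\bar k$-linearly through a finite $p$-group. Lemma \ref{smith}, applied to $Y\to\Spec\bar k$, shows that $Y^P$ is acyclic. The action of $\Gamma/P$ descends $Y^P$ to $k$, and it is then defined over a finite subfield of $k$. We conclude by \eqref{trace}.
\end{preuve}

\section{Cohomology of a function field (Acyclicity)}

\begin{defi}
With the notation of \S\ref{models}, put $H^*(F/V)=\varinjlim H^*(\XX_s)$, where $\XX$ runs over the models of $F$. For $V=\bar O$ we write $H^*(F)$. A variety over $\bar K$ with function field $F$ is \emph{birationally acyclic} if $H^*(F)=\FF_p$.
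\end{defi}

These groups are covariant in $F$, and $H^0(F/V)=\FF_p$. We shall also use them with coefficients in $\Lambda=\ZZ/p^m$.

\subsection{Finite quotients}

\begin{lem}\label{quot}
Let $F'/F$ be a finite normal extension of function fields over $\bar K$, and let $G=\Aut(F'/F)$. Then $H^*(F)=\varinjlim H^*(\XX'_s/G)$, where $\XX'$ runs over the $G$-equivariant models of $F'$.
\end{lem}

\begin{preuve}
Equivariant models are cofinal, as one sees by taking products of conjugates. Let $\XX'$ be one that dominates a given model $\XX_0$ of $F$. The Chow form of the cycle $\sum_g gx$ defines a $G$-invariant morphism from $\XX'$ to a projective space $\PP$. The extension $F'^G/F$ is purely inseparable. So, after raising the coordinates to a power of $p$ if $\operatorname{char}K=p$, their ratios lie in $F$.

The image $\XX$ of $\XX'$ in $\XX_0\times\PP$ is then a model of $F$. The geometric fibres of $\XX'\to\XX$ are the $G$-orbits, so $\XX'_s/G\to\XX_s$ is a universal homeomorphism. The pairs $(\XX',\XX)$ obtained in this way are cofinal in both systems.
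\end{preuve}

\subsection{Good models}

A model $\XX$ is \emph{good} if, for each geometric point $x$ of its special fibre, the system of fibres over $x$ of the models $\XX'\to\XX$ is acyclic. In that case $H^*(\XX_s)=H^*(F/V)$, by Lemma \ref{VB}.

\begin{prop}\label{good}
A nodal tower over $V$ is a good model.
\end{prop}

\begin{preuve}
\emph{The case of a curve $\CCC$}, with generic fibre $C$. Let $f:\CCC'\to\CCC$ be a morphism of models. Since $\CCC$ is normal, the fibres of $f$ are connected. On the special fibre they are points, except for finitely many curves. The Leray spectral sequence gives
$$H^1(\CCC_s)\to H^1(\CCC'_s)\to\bigoplus_xH^1(f^{-1}(x))\to H^2(\CCC_s)=0.$$
So it suffices to show that any $\alpha\in H^1(\CCC'_s)$ comes from $\CCC_s$ after refining $\CCC'$.

Let $V^{sh}$ be the strict henselization of $V$, with fraction field $E^{sh}$. Let $\bar V\supset V^{sh}$ be the valuation ring of $\bar E$ above it. By stable modification \cite{Tem}, $\CCC'_{\bar V}$ is dominated by a nodal model $\CCC''$. The map $\CCC''_s\to\CCC_s$ contracts trees of rational curves, so it is an isomorphism on $H^1$. After subtracting a class from $\CCC_s$, we may assume that $\alpha$ dies on $\CCC''_s$.

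By proper base change, view $\alpha$ as a class on $\CCC'_{V^{sh}}$. It dies on $C_{\bar E}$, so its restriction to $C_{E^{sh}}$ comes from $H^1(E^{sh})$. Now $\CCC$ has a $V^{sh}$-point. This point lifts to $\CCC'$, and $\alpha$ vanishes along it. Hence $\alpha$ is zero on $C_{E^{sh}}$, and therefore on the normalization of $\CCC'_{V^{sh}}$. Normalization commutes with the base change to $V^{sh}$, and the normalization of $\CCC'$ is a limit of models finite over $\CCC'$. So $\alpha$ dies on one of them.

\emph{The general case.} Let $\ZZZ\to\XX$ be the last step of the tower, with $\XX$ good by induction. Let $z$ be a geometric point of $\ZZZ_s$, with image $x$. Consider the morphisms $\ZZZ'_z\to\XX'_x$, where $\ZZZ'\to\XX'$ runs over the flat morphisms of models dominating $\ZZZ\to\XX$.

A compatible family of geometric points of the $\XX'_x$ defines a valuation ring $W$. By \eqref{cofinal}, the corresponding fibres are the fibres over $z$ of a cofinal system of models dominating the nodal curve $\ZZZ_W$. They form an acyclic system by the first case. Lemma \ref{VB} gives $\varinjlim H^*(\ZZZ'_z)=\varinjlim H^*(\XX'_x)=\FF_p$.
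\end{preuve}

\begin{cor}\label{P1}
The map $H^*(F,\Lambda)\to H^*(F(t),\Lambda)$ is an isomorphism.
\end{cor}

\begin{preuve}
By d\'evissage we may take $\Lambda=\FF_p$. For each valuation ring $W$ of $F$ dominating $\bar O$, the model $\PP^1_W$ is good, so $H^*(F(t)/W)=\FF_p$. Apply Lemma \ref{VB} and \eqref{cofinal}.
\end{preuve}

\subsection{Evaluation on zero-cycles}\label{cycles}

Let $\XX$ be a model over $\bar O$ with generic fibre $X$. Let $\alpha\in H^i(\XX_s,\Lambda)=H^i(\XX,\Lambda)$, and let $L$ be a function field over $\bar K$. A point $x\in X(L)$ extends to some model of $L$, so it gives a class $x^*\alpha\in H^i(L,\Lambda)$. We extend this to cycles by means of symmetric powers, as in \cite{SV}.

Let $\varpi:\mathcal I\to\SSS_m$ be the incidence scheme in $\XX\times\SSS_m$. Summation over $\mathfrak S_m/\mathfrak S_{m-1}$ defines a map $\varpi_*\Lambda\to\Lambda$. On the stalk at a cycle $\sum n_jx_j$, it is $(a_j)\mapsto\sum n_ja_j$. Applying it to the pullback of $\alpha$ to $\mathcal I$ gives a class $\alpha^{(m)}\in H^i(\SSS_m,\Lambda)$.

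On $\SSS_m\times\SSS_{m'}$ we have $\alpha^{(m+m')}=\alpha^{(m)}+\alpha^{(m')}$. Indeed, the three classes are obtained from the pullback of $\alpha$ to the incidence scheme of the sum by three maps of sheaves, and on stalks the first map is the sum of the other two.

For an effective cycle $z$ of degree $m$, let $z^*\alpha$ be the value of $\alpha^{(m)}$ at its Chow form. This extends to a homomorphism $z\mapsto z^*\alpha$ on the zero-cycles of $X_L$.

\begin{lem}\label{chow}
The class $z^*\alpha\in H^i(L,\Lambda)$ depends only on the class of $z$ in $\CH_0(X_L)$. For $i>0$, it is zero if $z$ is defined over $\bar K$.
\end{lem}

\begin{preuve}
Rational equivalence is generated by the differences between the fibres at $0$ and $\infty$ of curves in $X_L\times\PP^1$ that are finite over $\PP^1$. Such a curve gives a morphism $h:\PP^1_L\to\SSS_m$. By Corollary \ref{P1}, on some model of $L(t)$ the class $h^*\alpha^{(m)}$ is the pullback of a class $\gamma$ on a model of $L$. The places $t=0$ and $t=\infty$ define $L$-points of the former model. Evaluating there gives $h(0)^*\alpha^{(m)}=\gamma=h(\infty)^*\alpha^{(m)}$.

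The last assertion holds because $H^i(\bar K,\Lambda)=0$ for $i>0$.
\end{preuve}

\section{Birationally acyclic varieties have rational points}

This section proves the criterion on which all our results rest.

\begin{theo}\label{criterion}
Let $K$ satisfy (H1), (H2) and (H3), and let $X$ be a geometrically integral $K$-variety. If $X_{\bar K}$ is birationally acyclic, then $X(K)$ is Zariski dense.
\end{theo}

We first show that fixed points on nodal towers can be lifted.

\begin{lem}\label{disc}
Let $\Gamma$ act on a nodal curve $\CCC$ over $\bar O$ with smooth generic fibre, and suppose that it fixes $c\in\CCC(\bar k)$. Then infinitely many $\Gamma$-fixed points of $\CCC(\bar K)$ specialize to $c$.
\end{lem}

\begin{preuve}
\emph{First case: $c$ is a smooth point.} The group $P$ acts trivially on the cotangent line of $\CCC_s$ at $c$, because $\bar k^*$ has no $p$-torsion. By Hilbert's Theorem 90, this line has a $\Gamma$-invariant generator. Lift it to $z\in\OO_{\CCC,c}$.

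By Hensel's lemma, $z$ identifies the set of points specializing to $c$ with the open unit disc of $\bar K$. On this disc the conjugates of $z$ are power series
$$\sigma z=a_0+a_1z+a_2z^2+\cdots,\qquad |a_0|<1,\quad|a_1-1|<1,\quad|a_j|\leq1.$$
Choose a finite Galois extension $L/K$ such that $\Gal(\bar K/L)$ fixes $z$. Choose $\theta<1$ in $|K^*|$ such that $|a_0|\leq\theta^2$ and $|a_1-1|\leq\theta$ for all conjugates. For the Gauss norm of radius $\theta$ we get $\|\sigma z-z\|\leq\theta^2$. In particular, the disc $D=\{|z|\leq\theta\}$ is stable under $\Gamma$.

By Lemma \ref{galois}(c) there is $\lambda\in L$ of trace $1$ with $|\lambda|<1/\theta$. The rational function
$$w=\sum_{\sigma\in\Gal(L/K)}\sigma(\lambda z)$$
is $\Gamma$-invariant, and $\|w-z\|\leq|\lambda|\theta^2<\theta$. For $e\in K$ with $|e|\leq\theta$, the Newton polygon shows that $w-e$ has exactly one zero with $|z|\leq\theta$. This zero is algebraic, since $w$ is a non constant rational function. So it lies in $D$, and by uniqueness it is fixed by $\Gamma$.

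\emph{Second case: $c$ is a node}, with \'etale local equation $uv=b^2$. The ideal $(u,v)$ defines the non smooth locus, and the ideal $(b)$ depends only on $|b|$. So $\Gamma$ acts on the blow-up of $(u,v,b)$ at $c$. This is again a nodal curve. Its new component $\Sigma\simeq\PP^1_{\bar k}$ carries two nodes, $0$ and $\infty$. By the first case, it suffices to find a fixed point on $\Sigma\setminus\{0,\infty\}$.

If $P$ acts trivially on $\Sigma$, then $\Sigma$ descends to a smooth conic over $k$, which has at least three rational points. Otherwise $P$ has exactly one fixed point on $\Sigma$, like any non trivial finite $p$-subgroup of $\mathrm{PGL}_2(\bar k)$. This point is fixed by $\Gamma$. It is neither $0$ nor $\infty$, since $P$ preserves this pair.
\end{preuve}

\begin{prop}\label{lift}
Let $\Gamma$ act on a nodal tower $\XX_n\to\dots\to\XX_0$ over $\bar O$, and suppose that it fixes $y\in\XX_n(\bar k)$. Then the $\Gamma$-fixed points of $\XX_n(\bar K)$ which specialize to $y$ are Zariski dense.
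\end{prop}

\begin{preuve}
By induction, the fixed points $x\in\XX_{n-1}(\bar O)$ which specialize to the image of $y$ are dense. We may keep only those over which the generic fibre is smooth. For each of them, apply Lemma \ref{disc} to the curve $x^*\XX_n$ and the point $y$.
\end{preuve}

\medbreak\noindent{\bf Proof of Theorem \ref{criterion}~---}
Apply Theorem \ref{dJ} to $F=K(X)$, and put $G=\Aut(F'/F)$. The map $G\to\Gal(L/K)$ is surjective because $F/K$ is regular. Let $H$ be its kernel. The profinite group $\tilde\Gamma=G\times_{\Gal(L/K)}\Gamma$ is an extension of $\Gamma$ by $H$, and it acts on the tower obtained by base change from $O_L$ to $\bar O$. Let $Y$ be the special fibre of this tower.

By Proposition \ref{good}, $Y$ has the same cohomology as the system $Y_\bullet$ of special fibres of the $H$-equivariant models above the tower. Lemmas \ref{smith} and \ref{quot} give
$$H^*(Y/H)=H^*(Y_\bullet/H)=H^*(\bar K(X))=\FF_p.$$
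By Corollary \ref{fixed}, $\Gamma$ fixes a point of $Y/H$. Let $y\in Y(\bar k)$ lie above it. The stabilizer of $y$ in $\tilde\Gamma$ maps onto $\Gamma$, and by Lemma \ref{galois}(b) this surjection has a section.

Through this section, $\Gamma$ acts on the tower and fixes $y$. By Proposition \ref{lift}, its fixed $\bar K$-points are dense. The dominant rational map from the generic fibre of the tower to $X_{\bar K}$ is equivariant for this action and the usual action on $X_{\bar K}$. So it sends these points, where it is defined, to a dense set of $K$-points of $X$.
\hfill$\square$

\section{Criteria for acyclicity}

In this section all varieties and function fields are over $\bar K$.

\subsection{Euler characteristics prime to $p$}

Coherent Euler characteristics can play the role of degrees of points, as in \cite{ELW}.

\begin{lem}\label{euler}
Let $F$ be a function field, and $T$ a regular integral projective $F$-scheme with $\chi(T,\OO_T)$ prime to $p$. Then $H^*(F)\to H^*(F(T))$ is injective.
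\end{lem}

\begin{preuve}
Suppose that $\alpha\in H^i(\XX_s)$ dies on a model $\ZZZ\to\XX$ of $F(T)$. We may assume that the generic fibre $T'$ of this morphism dominates $T$. Since $T$ is regular, each of its points lifts to a point of $T'$ with the same residue field (Lang--Nishimura). By Noetherian induction, the push-forward $G_0(T')\to G_0(T)$ is surjective. So some integral closed subscheme $T''\subset T'$ has Euler characteristic $\chi$ prime to $p$.

After refining $\XX$, we may assume that the closure $\mathcal T$ of $T''$ is flat over $\XX$. The class $\alpha$ dies under $g:\mathcal T_s\to\XX_s$. The complex $\mathcal E=Rg_*\OO$ is perfect of rank $\chi$. The unit, the multiplication and the trace give maps
$$\OO_{\XX_s}\to\mathcal E\to R\mathcal End(\mathcal E)\to\OO_{\XX_s},$$
whose composite is multiplication by $\chi$. Hence $g^*$ is injective on $H^i(\XX_s,\OO)$. This group contains $H^i(\XX_s)$, so $\alpha=0$.
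\end{preuve}

\begin{defi}\label{weak}
Let $Z$ be a smooth projective variety with function field $F$ and generic point $\eta$. It has a \emph{weak decomposition of the diagonal} if there are an $F$-scheme $T$ as in Lemma \ref{euler}, an integer $N$ prime to $p$, and a zero-cycle $z$ on $Z$, such that $N\eta=z$ in $\CH_0(Z_{F(T)})$.
\end{defi}

The case $T=\Spec F$ is the usual decomposition with denominator prime to $p$. It covers, for instance, retract rational varieties. For another example, suppose that the characteristic is $0$ and that some family of rational curves joining $\eta$ to a fixed point of $Z$ is parametrized by a rationally connected $F$-variety. This is what we mean here by rational simple connectedness, following de Jong and Starr \cite{dJS2}. One can then take for $T$ a smooth projective model of that variety, for which $\chi=1$.

\begin{prop}\label{decomp}
A variety with a weak decomposition of the diagonal is birationally acyclic.
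\end{prop}

\begin{preuve}
Let $\alpha\in H^i(F)$ with $i>0$. Represent it on a model whose generic fibre $X$ dominates $Z$. As $Z$ is smooth, there is a pullback from $\CH_0(Z_{F(T)})$ to $\CH_0(X_{F(T)})$ \cite[\S8.1]{Ful}. It sends $\eta$ to $\eta$, and $z$ to a class defined over $\bar K$. By Lemma \ref{chow}, $N\alpha=N\eta^*\alpha$ vanishes in $H^i(F(T))$. So $\alpha=0$ by Lemma \ref{euler}.
\end{preuve}

\subsection{Quotients and fibrations}

\begin{prop}\label{closure}
\begin{enumerate}
\item[(a)] Stably rational varieties, and varieties with a unirational parametrization of degree prime to $p$, are birationally acyclic.
\item[(b)] If a finite group $G$ acts on $F$ over $\bar K$ and $H^*(F)=\FF_p$, then $H^*(F^G)=\FF_p$.
\item[(c)] If $F$ is the function field of a geometrically rational variety over a function field $F_0$, then $H^*(F_0)\simeq H^*(F)$.
\end{enumerate}
\end{prop}

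\begin{preuve}
Part (a) follows from Corollary \ref{P1} and Lemma \ref{euler}. Part (b) follows from Lemmas \ref{smith} and \ref{quot}.

For (c), choose a finite normal extension $F_0'/F_0$ such that $F'=F\otimes_{F_0}F_0'$ is purely transcendental over $F_0'$. By Corollary \ref{P1}, $H^*(F_0')\simeq H^*(F')$. Apply Lemma \ref{smith} to the morphisms between their models that are equivariant for $\Aut(F_0'/F_0)=\Aut(F'/F)$, and conclude by Lemma \ref{quot}.
\end{preuve}

Note that $p$ may divide the order of $G$ in (b).

\section{Relation to rational connectedness}

\subsection{Vanishing in degrees one and two}

In this subsection $K$ is countable of characteristic $0$, and $C=\bar K$. We use three results on a smooth projective rationally connected variety $Z$.
\begin{enumerate}
\item[(R1)] Over $C$, a class in $H^2(Z,\FF_p)$ which vanishes on all rational curves is zero \cite[Th.~1.6]{TX}.
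\item[(R2)] Over $\CC$, a one-cycle with zero class in $H_2(Z,\ZZ)$ is algebraically trivial \cite[Cor.~1.8]{TX}.
\item[(R3)] Over $\CC((t))$, let $D$ be the reduced special fibre of a regular projective model of $Z$, and suppose it has simple normal crossings. Then $H_2(D,\ZZ)$ is generated by algebraic curves \cite[Cor.~5.2]{HW}.
\end{enumerate}

\begin{lem}\label{divisible}
Let $X$ be a smooth projective rationally connected $C$-variety, and $K_1$ an algebraic extension of $C(t)$. For $x\in X(K_1)$ and $x_0\in X(C)$, the class of $x-x_0$ is divisible by $p$ in $\CH_0(X_{K_1})$.
\end{lem}

\begin{preuve}
We may assume that $K_1$ is finite over $C(t)$. We may also extend the constants to $\CC$, since a relation over $\CC$ can be spread out and specialized back to $C$.

Let $\ZZZ\to\PP^1$ be a smooth projective model of the Weil restriction of $X_{K_1}$ to $\CC(t)$, whose reduced fibres have simple normal crossings. Let $d$ be its relative dimension. The variety $\ZZZ$ is rationally connected \cite{GHS}, and $x$ and $x_0$ define two sections.

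Let $U\subset\PP^1$ be an affine open set over which $\ZZZ$ is smooth. The fibres over $U$ are simply connected, so $H^{2d}(\ZZZ_U,\ZZ)=\ZZ$, the isomorphism being given by the degree on a fibre. The difference of the two sections therefore has a class coming from the homology of the remaining fibres. By (R3) and (R2), it is algebraically equivalent to a vertical cycle. Algebraically trivial cycles form a divisible group. It remains to restrict to the generic fibre, extend scalars to $K_1$, and project to $X$.
\end{preuve}

We shall test classes on the following field.

\begin{lem}\label{test}
There is a valued extension $K_1$ of $C$, algebraic over $C(t)$ and with residue field $\bar k$, which satisfies (H1), (H2), (H3) and whose absolute Galois group maps onto $\ZZ_p$.
\end{lem}

\begin{preuve}
Choose a real number $r\notin|C^*|$ with $|p|<r<1$, and put $|t|=r$. Let $K_1$ be the henselization of $C(t^{\QQ})$. Conditions (H1) and (H2) are clear. Condition (H3) holds because finite sums of monomials are dense in $K_1$. By Lemma \ref{galois}, the Galois group of $K_1$ is free pro-$p$. It remains to see that it is not trivial.

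If it were trivial, the henselization $C(t)^h$ would have Galois group $\hat\ZZ$. Then $t$ would generate its multiplicative group modulo $p$-th powers, and the unit $1+t$ would be a $p$-th power $(1+u)^p$. This forces $|u|^p=r$, which is impossible in $|C^*|r^\ZZ$.
\end{preuve}

\begin{prop}\label{H2}
If $F$ is the function field of a rationally connected $C$-variety, then $H^1(F)=H^2(F)=0$.
\end{prop}

\begin{preuve}
By resolution of singularities, any class $\alpha$ is represented on a model $\XX$ with smooth generic fibre $X$. Since $X$ is simply connected, a class of degree $1$ dies on $X$. It then dies on the normalization of $\XX$, hence on some model.

Let $\alpha\in H^2(\XX)$. A map $\PP^1\to X$ extends to a model of $\PP^1$, and the special fibre of that model has no $H^2$. So $\alpha$ vanishes on rational curves, and $\alpha|_X=0$ by (R1). Thus $\alpha$ lifts to a class $\tilde\alpha\in H^2_s(\XX)$ with supports in the special fibre.

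\emph{Step 1: $\tilde\alpha$ vanishes on $K_1$-points.} Let $K_1$ be as in Lemma \ref{test}, with valuation ring $O_1$. A point $x\in X(K_1)$ gives
$$x^*\tilde\alpha\in H^2_s(\Spec O_1)=H^1(\Gal(\bar K_1/K_1),\FF_p).$$
The construction of \S\ref{cycles} applies to classes with supports, so this evaluation extends additively to zero-cycles.

It respects rational equivalence. Indeed, a model $\mathcal P$ of $\PP^1$ over $O_1$ has $H^2(\mathcal P)=0$. So any class in $H^2_s(\mathcal P)$ comes from $H^1(\PP^1_{K_1})=H^1(\Spec K_1)$, and takes the same value at $0$ and $\infty$. The evaluation vanishes on $X(C)$, as $C$ is algebraically closed. By Lemma \ref{divisible}, $x^*\tilde\alpha=0$ for all $x\in X(K_1)$.

\emph{Step 2: the germs of $\tilde\alpha$ are characters.} On each member of a finite \'etale cover of $\XX$, the class $\tilde\alpha$ is the boundary of a $\ZZ/p$-torsor on the generic fibre. Apply Theorem \ref{dJ} over $C$, with $F'$ containing the function fields of all these torsors. We get a nodal tower $\XX'\to\XX$ with an action of $G=\Gal(F'/F)$.

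The scheme $\YY=\XX'/G$ is normal. Therefore a class in $H^2_s(\YY)$ is determined by its germs in the groups $H^1(\Spec A[1/p])$, where $A$ runs over the henselizations of $\YY$ at the closed points of $\YY_s$.

Let $y\in\XX'(\bar k)$ lie over such a point. Let $G_y$ be its stabilizer and $A'$ the henselization of $\XX'$ at $y$, so that $A=A'^{G_y}$. By the choice of $F'$, the germ of $\tilde\alpha$ is split by the fraction field of $A'$. It is thus given by a character $\chi:G_y\to\FF_p$, and it is zero if $\chi$ is.

\emph{Step 3: these characters are trivial.} Let $g\in G_y$ have order a power of $p$. Choose a surjection $\rho:\Gal(\bar K_1/K_1)\to\langle g\rangle$, and use it to twist the Galois action on the base change of the tower to $\bar O_1$. The point $y$ is fixed by the twisted action.

Proposition \ref{lift}, applied over $K_1$, gives a fixed $\bar K_1$-point which specializes to $y$ and lies in the open set where $G$ acts freely. Its image is a point $x\in X(K_1)$ with $x^*\tilde\alpha=\pm\chi\circ\rho$. By Step 1, $\chi(g)=0$. So $\chi$ vanishes on a $p$-Sylow subgroup of $G_y$, and $\chi=0$.

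Hence $\tilde\alpha$ dies on $\YY$, and $\alpha$ dies on $\XX'_s/G$. By Lemma \ref{quot}, $\alpha=0$ in $H^2(F)$.
\end{preuve}

\begin{cor}\label{three}
A rationally connected $C$-variety of dimension at most $3$ is birationally acyclic.
\end{cor}

\begin{preuve}
Only $H^3(F)$ remains. By \cite{BS}, a multiple $N\eta$ of the generic point of a smooth projective model is rationally equivalent to a cycle defined over $C$. Here $N>0$ may be divisible by $p$. As in Proposition \ref{decomp}, Lemma \ref{chow} shows that $N$ kills $H^3(F,\ZZ/p^m)$ for every $m$. Multiplication by $p^{m-1}$ factors as
$$H^3(F,\ZZ/p^m)\to H^3(F,\FF_p)\to H^3(F,\ZZ/p^m).$$
The first map is surjective, because $H^4(F,\ZZ/p^{m-1})=0$ for dimension reasons. The second is injective, because $H^2(F,\ZZ/p^{m-1})=0$ by Proposition \ref{H2}. The composite is zero for large $m$, so $H^3(F)=0$.
\end{preuve}

\subsection{The main theorem}

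\begin{theo}\label{main}
Let $K$ satisfy (H1), (H2) and (H3), and let $X$ be a geometrically integral $K$-variety. If one of the conditions (i)--(iv) of the introduction holds, then $X(K)$ is Zariski dense.
\end{theo}

\begin{preuve}
By the L\"owenheim--Skolem theorem, there is a countable subfield of $K$ satisfying (H1), (H2) and (H3) over which $X$ is defined, and over whose algebraic closure the data in the condition are defined. So we may assume that $K$ is countable.

The variety $X_{\bar K}$ is birationally acyclic by Corollary \ref{three} in case (i), by Proposition \ref{closure}(a) in case (ii), by Proposition \ref{decomp} in case (iii), and by Proposition \ref{closure}(b),(c) in case (iv). Theorem \ref{criterion} concludes the proof.
\end{preuve}

\begin{remarks}
\begin{enumerate}
\item Results (R1)--(R3) are used only for Proposition \ref{H2} and its consequences. Theorem \ref{criterion} and cases (ii) and (iii) are independent of them.
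\item In characteristic $0$, the conclusion would hold for every rationally connected variety if $H^i(F)=0$ for $3\leq i\leq\dim X$. We do not know how to prove this in dimension $\geq4$.
\end{enumerate}
\end{remarks}

\end{document}
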